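\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,bm}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{A Direct Quantum Image Compression Algorithm with an Optimal Number of Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum image compression stores an image as the rotation angles of a parameterized circuit. Variational compressors find these angles by evaluating the circuit many times, and they do not guarantee the final loss. In this study, we give a compressor that needs no circuit evaluations and has a proven loss. It uses one fixed ansatz with $m$ angles and $n+O(m)$ gates for an image with $2^n$ pixels. At every resolution, the loss is $O(1/m)$ for images of bounded variation, and $O((m\log m)^{-s})$ for images made of $C^s$ regions separated by $C^s$ edges. At high resolution, both rates are optimal up to constants over all ansatzes and optimizers, and the numbers of gates and stored bits are optimal as well. For $C^2$ images with edges, loss $\tau$ takes $\Theta(\tau^{-1/2}/\log(1/\tau))$ angles, whereas wavelet and low-pass Fourier loaders need on the order of $\tau^{-1}$ and $\tau^{-2}$ coefficients. The method applies Taylor expansion to the image instead of the cost function, and it reads the resulting data with an exact lookup circuit that holds $\Theta(\log m)$ bits per angle. All results are analytical.
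\end{abstract}

\section{Introduction}

Images form a large share of stored and exchanged data, and a quantum algorithm can process an image only after it has been loaded into qubits. Exact amplitude encoding of a $k\times k$ image uses on the order of $k^2$ gates \cite{mottonen}, so practical loaders compress first. Transform methods keep a few Fourier \cite{moosa} or cosine \cite{boosari} coefficients, and they can be combined with sparse state preparation \cite{liluo}. Matrix product states have resolution-independent error bounds when the Fourier spectrum decays quickly \cite{jobst}, and piecewise polynomials can be loaded by singular value transformation \cite{obrien}. Variational methods train a circuit on each image \cite{kiwit,mpm}. Among them, the Fast Quantum Image Compressor (Fast QIC) of Hai, Trinh, and Luan \cite{fastqic} initializes each block from a neighbor with a first-order Taylor step, and it saves up to 86\% of the iterations on the reported images. Still, its number of evaluations grows with the number of blocks, and it is not guaranteed to reach the requested loss. To our knowledge, none of these works determines how many parameters an image with edges needs.

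We determine this number for two standard image models and attain it without training. Our method, named Direct QIC, computes a short piecewise description of the image and converts it to angles by an explicit formula. Section~\ref{sec:background} defines the problem and bounds the size of any compressed image from below. Section~\ref{sec:method} presents Direct QIC and proves the matching upper bound. Section~\ref{sec:encryption} gives an application to encryption, Section~\ref{sec:comparison} compares the result with earlier methods, and Section~\ref{sec:conclusion} concludes.

\section{Background}
\label{sec:background}

\subsection{Quantum images}

Logarithms are in base 2. Let $k=2^z$ and $n=2z$. An image $x$ is a $k\times k$ array with entries in $[0,1]$, viewed as a step function on the unit square. We write $\|\cdot\|$ for the $L^2$ norm, and $P_j$ for the orthogonal projection that averages over dyadic squares of side $2^{-j}$. Pixels are numbered by interleaving the bits of their coordinates, so every dyadic square is an interval of indices. The target state is
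\begin{align}
|x\rangle=\frac{1}{k\|x\|}\sum_{i=0}^{k^2-1}x_i|i\rangle .
\end{align}

Fix $0<\mu\le1/2$, $V\ge2$, $s\ge1$, $A\ge1$, and an integer $K\ge1$. Constants, including those in $O$, $\Omega$, and $\Theta$, may depend on these five numbers but never on $k$. We study two classes of images with brightness $\|x\|\ge\mu$.

The \emph{bounded variation class} $\mathcal V_k$ is defined by $k^{-1}\sum|x_i-x_{i'}|\le V$, where the sum runs over pairs of pixels that share a side.

For the second class, let $d=\lceil s\rceil-1$. The $C^s$ norm is the maximum of the sup norms of all derivatives of order at most $d$ and the H\"older constants, with exponent $s-d$, of those of order $d$. The \emph{piecewise smooth class} $\mathcal S_k$ consists of the images $x=P_zF$ with
\begin{align}
F=\sum_{i=1}^K f_i\,\mathbf 1_{\Omega_i},\qquad 0\le F\le1 .
\label{eq:layers}
\end{align}
Here $\Omega_i$ is the intersection of an axis-parallel rectangle $R_i$ with $\{(u,v):v\le\gamma_i(u)\}$ or $\{(u,v):u\le\gamma_i(v)\}$. The functions $f_i$ on $[0,1]^2$ and $\gamma_i$ on $[0,1]$ have $C^s$ norm at most $A$. A cartoon image with a closed $C^2$ edge \cite{candes} has this form for $s=2$ and suitable $K,A$: cut the square into rectangles in which the edge is a graph. The encoder receives only the pixels, not the decomposition \eqref{eq:layers}.

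\subsection{Quantum compilation}
\label{sec:tools}

An \emph{ansatz} $U(\bm\theta)$ is an image-independent sequence of one- and two-qubit gates, $m$ of which are Pauli rotations with free angles. Each angle occurs in exactly one gate. Let $\rho$ be the state of the $n$ data qubits after $U(\bm\theta)$ acts on the all-zero state. The loss is
\begin{align}
\mathcal C_x(\bm\theta)=1-\langle x|\rho|x\rangle ,
\end{align}
which is the cost function of \cite{fastqic} when there are no ancillas. Fast QIC minimizes it on each block, using $2m+1$ evaluations per iteration for an $m$-angle block ansatz. We treat the whole image as one block.

We use four standard circuit facts.
\begin{enumerate}
\item A Boolean function of $p$ bits takes $O(p2^p)$ gates and $O(p)$ ancillas, with one multi-controlled NOT per accepted input.
\item Adding, comparing, or multiplying $w$-bit numbers takes $O(w^2)$ gates and $O(w)$ ancillas \cite{vedral}.
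\item Unary iteration \cite{babbush} runs through all $N$ values $\beta$ of an address register with $O(N)$ gates and $O(1+\log N)$ ancillas, which it restores. At step $\beta$, one qubit indicates whether the address equals $\beta$ and a given control bit is 1.
\item Suppose $W|0\rangle$ has a component of norm $\sin(\pi/(4a+2))$ in a subspace, for an integer $a\ge1$. Amplitude amplification \cite{brassard} prepares the normalized component exactly. It uses $W$ or $W^\dagger$ a total of $2a+1$ times, and $2a$ reflections about $|0\rangle$ or the subspace.
\end{enumerate}

\subsection{Size of a compressed image}

The following counting argument, in the style of \cite{knill,liluo}, sets the target for our method. Put
\begin{align}
H(\tau)=\begin{cases}\tau^{-1}\log(1/\tau)&\text{for }\mathcal V_k,\\ \tau^{-1/s}&\text{for }\mathcal S_k,\end{cases}
\end{align}
and $m^*(\tau)=H(\tau)/\log(1/\tau)$.

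\begin{theorem}
\label{thm:lower}
Let $\tau>0$ be sufficiently small and $k\ge1/\tau$. Reaching loss at most $\tau$ on every image of either class requires:
\begin{enumerate}
\item[(a)] $\Omega(H(\tau))$ stored bits;
\item[(b)] $\Omega(m^*(\tau))$ angles in any ansatz;
\item[(c)] $\Omega(n+m^*(\tau))$ one- and two-qubit gates, even with unlimited ancillas and a separate circuit for each image.
\end{enumerate}
Moreover, (d) a block-wise compressor as in \cite{fastqic}, with equal blocks, any ancilla-free ansatz, and average block loss at most $\tau$, stores $\Omega(m^*(\tau))$ angles and scale factors in total.
\end{theorem}

\begin{IEEEproof}
We first find a subset $X$ of the class with $\log|X|=\Omega(H(\tau))$. Its images take values in $[1/2,1]$, equal $1/2$ on the left half of the square, and satisfy
\begin{align}
\|x-x'\|\ge20\sqrt\tau\qquad(x\ne x').
\label{eq:separated}
\end{align}

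For $\mathcal V_k$, let $Z$ be the largest power of two with $Z\le1/(1600\tau)$. On a background of value $1/2$, choose one square in the right half of each row of a $Z\times Z$ grid and give it value 1. The variation is at most 2. Two choices that differ in at least $Z/2$ rows have squared distance at least $1/(4Z)\ge400\tau$. There are $(Z/2)^Z$ choices, and each is within $Z/2$ rows of at most $2^Z(Z/2)^{Z/2}$ choices. Greedy selection gives $|X|\ge(Z/8)^{Z/2}$.

For $\mathcal S_k$, fix a nonzero smooth bump $\phi\ge0$ supported inside the unit square. Start from the constant $1/2$. On any subset of the $Z^2/2$ grid squares in the right half, add a translate of $Z^{-s}\phi(Z\,\cdot)$. If $\phi$ is small enough, all these functions have $C^s$ norm at most 1, for every power of two $Z$. By the Gilbert--Varshamov bound, there are $2^{\Omega(Z^2)}$ subsets that differ pairwise in at least $Z^2/8$ squares. For $Z\le k$, comparing averages on the grid squares gives $\|x-x'\|=\Omega(Z^{-s})$. A suitable $Z=\Theta(\tau^{-1/(2s)})$ gives \eqref{eq:separated}.

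Next, let $\epsilon=\|x-\lambda x'\|$, where $\lambda$ minimizes this norm. The left half gives $|1-\lambda|\le2\sqrt2\epsilon$, hence $\|x-x'\|\le4\epsilon$. The trace distance between $|x\rangle$ and $|x'\rangle$ is therefore $\epsilon/\|x\|\ge5\sqrt\tau$. An output with loss at most $\tau$ is within trace distance $\sqrt\tau$ of its target. Thus the outputs for $X$ are distinct, and they stay distinct if each moves by $\sqrt\tau$. This proves (a).

For (b), round the angles down to multiples of $\sqrt\tau/m$. The output moves by at most $\sqrt\tau$, so
\begin{align}
|X|\le(8m/\sqrt\tau)^m .
\label{eq:count}
\end{align}
Either $m\ge H(\tau)$, or $\log(8m/\sqrt\tau)=O(\log(1/\tau))$. Both cases give (b).

For (c), suppose $G$ gates suffice. An untouched data qubit limits the fidelity with an image of $X$ to $4/5$. Hence all data qubits are touched and $G\ge n/2$. Up to renaming ancillas, there are at most $(2G)^{2G}$ wirings. Rounding each gate to operator-norm accuracy $\sqrt\tau/G$ gives $|X|\le(G/\tau)^{O(G)}$, and we conclude as in (b).

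For (d), let there be $B$ blocks. Block $i$ has norm $\sigma_i\le B^{-1/2}$, output $\psi_i$, and loss $\mathcal C_i$. Form $\tilde x$ from the entrywise moduli of the $\psi_i$, scaled to norms $\sigma_i$. Since $x\ge0$,
\begin{align*}
\|x-\tilde x\|^2\le\sum_i2\sigma_i^2\bigl(1-\sqrt{1-\mathcal C_i}\bigr)\le\frac2B\sum_i\mathcal C_i\le2\tau .
\end{align*}
The image $\tilde x$ is 1-Lipschitz in each stored number. By \eqref{eq:separated}, the same rounding proves \eqref{eq:count}, with $m$ now counting all stored numbers.
\end{IEEEproof}

\section{Proposed method}
\label{sec:method}

\subsection{The direct QIC}

Our main result meets all of these bounds with one ansatz.

\begin{theorem}
\label{thm:main}
For every sufficiently large $m$ and every $k=2^z$, there is an ansatz with at most $m$ angles, $n+O(m)$ gates, and $\max\{n,O(\log m)\}$ qubits with the following property. A deterministic classical encoder maps the pixels of $x$ to angles $\bm\theta$, of $O(\log m)$ bits each, such that
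\begin{align}
\mathcal C_x(\bm\theta)=\begin{cases}O(1/m),&x\in\mathcal V_k,\\ O\bigl((m\log m)^{-s}\bigr),&x\in\mathcal S_k.\end{cases}
\label{eq:main}
\end{align}
Given the ansatz, the encoder takes $O(k^2)+m^{O(1)}$ arithmetic operations and no quantum evaluations.
\end{theorem}

For small $\tau$ and $k\ge1/\tau$, Theorems~\ref{thm:lower} and~\ref{thm:main} show that loss $\tau$ costs $\Theta(m^*(\tau))$ angles, $\Theta(n+m^*(\tau))$ gates, and $\Theta(H(\tau))$ bits. Once $n$ exceeds a constant multiple of $\log m$, the ansatz needs no ancillas.

The rest of this section proves Theorem~\ref{thm:main}. Let $M=2^\ell$ be large, and set
\begin{align}
\nu=\lceil(s+1)\ell\rceil,\qquad\delta=2^{-\nu},\qquad\Delta=(M\ell)^{-s}.
\end{align}
Then $\delta=O(\Delta)$. We call the dyadic squares of side $\delta$ \emph{cells} and put $z'=\min\{z,\nu\}$.

A \emph{label} $\lambda$ is a string of $O(\ell)$ bits. A fixed function $D(\lambda,j)$, defined in Section~\ref{sec:taylor}, assigns to cell $j$ a multiple of $\delta$ in $[0,1]$. A \emph{code} consists of labels $\lambda_0,\ldots,\lambda_{M-1}$ and breakpoints $0=t_0\le t_1\le\cdots\le t_M=4^\nu$, all multiples of $4^{\nu-z'}$. It defines a step function $g$ and a decompressed image $\hat x$ by
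\begin{align}
g(j)=D(\lambda_i,j)\ \text{ for }t_i\le j<t_{i+1},\qquad\hat x=P_zg .
\end{align}
Let $E_M(x)$ be the minimum of $\|x-\hat x\|^2$ over all codes.

The encoder finds this minimum exactly. Since $\hat x=P_{z'}g$,
\begin{align}
\|x-\hat x\|^2=\|x-P_{z'}x\|^2+\|P_{z'}x-P_{z'}g\|^2 .
\end{align}
The first term does not depend on the code. The second is a sum over the $M$ intervals, because no breakpoint cuts a square of side $2^{-z'}$. Bellman's segmentation recursion \cite{bellman} therefore applies, as shown in Algorithm~\ref{alg:direct}. There are $M^{O(1)}$ cells and $M^{O(1)}$ labels, so the running time is $O(k^2)+M^{O(1)}$.

\begin{algorithm}[ht]
\caption{$\text{directQIC}(x,M)$}
\label{alg:direct}
\begin{algorithmic}
\State Compute $P_{z'}x$
\For{all admissible breakpoints $t'\le t$}
\State $\text{err}(t',t)\gets\min_\lambda\|P_{z'}x-P_{z'}D(\lambda,\cdot)\|^2_{[t',t)}$
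\EndFor
\State $\Phi(0,0)\gets0$; $\Phi(0,t)\gets\infty$ for $t>0$
\For{$i=1,\ldots,M$ and all admissible $t$}
\State $\Phi(i,t)\gets\min_{t'\le t}\{\Phi(i-1,t')+\text{err}(t',t)\}$
\EndFor
\State Trace back a code that attains $\Phi(M,4^\nu)$
\State\Return the angles given by \eqref{eq:angles} and \eqref{eq:omega}
\end{algorithmic}
\end{algorithm}

\subsection{Taylor expansion on the image}
\label{sec:taylor}

Following wedgelets \cite{donoho} and surflets \cite{surflets}, we approximate both the intensity and the edges by local polynomials. The coefficients already take $O(\ell)$ bits. We spend another $\ell/2$ bits on the Taylor remainder, which we select from a shared codebook. Yarotsky \cite{yarotsky} used a similar cache to save a logarithm in neural network approximation.

\begin{lemma}
\label{lem:patch}
Let $e\in\{1,2\}$, let $f$ have $C^s$ norm at most $A$ on $[0,1]^e$, and let $Q$ be a dyadic cube of side $h\ge\delta$. There is a string of $O(\ell)$ bits, called a \emph{patch}, that describes a step function $\tilde f$ on the grid of side $\delta$ with
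\begin{align}
\sup_Q|f-\tilde f|=O(h^s\ell^{-s/e}+\delta).
\label{eq:patch}
\end{align}
A fixed circuit with $\sqrt M\,\ell^{O(1)}$ gates on $O(\ell)$ qubits evaluates $\tilde f$ from the patch and the position.
\end{lemma}

\begin{IEEEproof}
Let $p_0$ be the lower corner of $Q$, and let $T$ be the Taylor polynomial of $f$ of degree $d$ at $p_0$. Define
\begin{align*}
\varphi(y)=h^{-s}(f-T)(p_0+hy),\qquad y\in[0,1]^e .
\end{align*}
The derivatives of $\varphi$ of order $d$ have H\"older constant at most $A$, and all derivatives of order at most $d$ vanish at 0. Hence $\varphi$ lies in a fixed ball of $C^s$.

By Kolmogorov and Tikhomirov \cite{kt}, this ball contains an $\eta$-net in the sup norm with $2^{O(\eta^{-e/s})}$ elements. Choose a power of two $\eta=\Theta(\ell^{-s/e})$ for which there are at most $\sqrt M$ elements. They are uniformly Lipschitz because $s\ge1$. Sample each on a grid of side $\eta$ and round the values to multiples of $\eta$. This gives a codebook of step functions, one of which, $\tilde\varphi$, is within $O(\eta)$ of $\varphi$. The codebook does not depend on $f$ or $Q$. It has $O(\sqrt M\ell^s)$ entries of $O(\log\ell)$ bits, so Fact~1 implements it with $\sqrt M\,\ell^{O(1)}$ fixed gates.

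The patch lists $p_0$, $1/h$, the index of $\tilde\varphi$, the coefficients of $T$, and the scale $h^s$. The last two are rounded to multiples of $\delta$, giving $\tilde T$ and $\tilde\sigma$. On the grid cube with lower corner $p$, put
\begin{align*}
\tilde f=\tilde T(p)+\tilde\sigma\,\tilde\varphi\bigl((p-p_0)/h\bigr).
\end{align*}
The codebook contributes error $O(h^s\eta)$. Rounding and the move to $p$ contribute $O(\delta)$. Evaluation takes one codebook access and $O(1)$ operations on $O(\ell)$-bit numbers.
\end{IEEEproof}

For each $i\le K$, a label contains a patch for $f_i$, a patch for $\gamma_i$, the orientation of the graph, the rectangle $R_i$ rounded to cells, and a status: \emph{in}, \emph{out}, or \emph{edge}. Let $\chi_i$ be 1 for \emph{in} and 0 for \emph{out}. For \emph{edge}, let $\chi_i$ be the membership test for $\Omega_i$ at the lower corner of the cell, computed from $\tilde\gamma_i$ and the rounded rectangle. We define $D(\lambda,j)$ as $\sum_i\tilde f_i\chi_i$, clipped to $[0,1]$ and rounded to a multiple of $\delta$. On malformed labels or positions outside a patch, $D$ is whatever the same circuit returns after clipping and rounding.

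The function $D$ takes $\sqrt M\,\ell^{O(1)}=O(M)$ gates and $O(\ell)$ qubits. Every constant multiple of $\delta$ in $[0,1]$ has a label: use one active term with constant $\tilde T$ and $\tilde\sigma=0$.

\begin{lemma}
\label{lem:error}
We have $E_M(x)=O(\Delta)$ on $\mathcal S_k$ and $E_M(x)=O(1/M)$ on $\mathcal V_k$.
\end{lemma}

\begin{IEEEproof}
Let $x=P_zF\in\mathcal S_k$, and let $\Gamma$ be the union of the $K$ graphs and the $K$ rectangle boundaries. These curves are Lipschitz, so $\Gamma$ meets $O(2^j)$ closed dyadic squares of side $2^{-j}$. Let $J=\ell-c_0$ for an integer constant $c_0$. Starting from the unit square, split a square into four whenever it is larger than a pixel and either
\begin{itemize}
\item its side exceeds $2^{-J/2}$, or
\item its side exceeds $2^{-J}$ and its closure meets $\Gamma$.
\end{itemize}
The number of splits is at most $\sum_{j<J/2}4^j+\sum_{j<J}O(2^j)=O(2^J)$. For large enough $c_0$ there are at most $M$ leaves. Each has side at least $2^{-z'}$, so the leaves are admissible intervals of a code.

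A leaf that is a single pixel receives a constant label, with error at most $\delta$. Every other leaf $Q$ has side $O(M^{-1/2})$. On $Q$, Lemma~\ref{lem:patch} with $e=2$ approximates each $f_i$ within $O(\sqrt\Delta)$. If the closure of $Q$ misses $\Gamma$, then $Q$ lies inside or outside each $\Omega_i$, and the statuses record this exactly.

The remaining leaves have side $h=2^{-J}=O(1/M)$, and there are $O(M)$ of them. We give all their terms the status \emph{edge}. Lemma~\ref{lem:patch} with $e=1$ approximates each $\gamma_i$ within $O(\Delta)$ over the relevant side of $Q$. Hence $\chi_i$ differs from $\mathbf 1_{\Omega_i}$ only in a strip of thickness $O(\Delta)$ along the graph and in strips of thickness $O(\delta)$ along the sides of $R_i$. These strips have area $O(h\Delta)$ in $Q$, and total area $O(\Delta)$.

On the leaves larger than a pixel, we thus have $|F-g|\le1$ in the strips and $|F-g|=O(\sqrt\Delta)$ outside them. These leaves are unions of pixels, so applying $P_z$ does not increase the $L^2$ error on them. Summing gives $E_M(x)=O(\Delta)$.

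Now let $x\in\mathcal V_k$. We use the theorem of Cohen, DeVore, Petrushev, and Xu \cite{cdpx}. If $x_N$ keeps the mean and the $N$ largest terms of the orthonormal bivariate Haar expansion of a function $x$ of variation at most $V$, then $\|x-x_N\|^2\le CV^2/N$ for an absolute constant $C$. Also, $x=P_{z'}x$ if $z\le\nu$. Otherwise, the $L^1$ Poincar\'e inequality on cells gives
\begin{align*}
\|x-P_{z'}x\|^2\le\|x-P_{z'}x\|_{L^1}=O(V\delta).
\end{align*}
By orthogonality, $\|x-P_{z'}x_N\|^2=O(V\delta+V^2/N)$. The projection only deletes Haar terms, and each remaining term creates at most five admissible breakpoints. With $N=\lfloor(M-1)/5\rfloor$, the function $P_{z'}x_N$ is piecewise constant on at most $M$ intervals. Clipping to $[0,1]$ does not increase the error, and rounding adds at most $\delta$ in norm.
\end{IEEEproof}

On $\mathcal V_k$, this Haar construction can replace the search in Algorithm~\ref{alg:direct}. It finds a code in $O(k^2+M\log M)$ operations.

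\subsection{Table lookup with rotation angles}

A code has $\Theta(M\ell)$ bits. Loading it with one gate per bit, as in a standard quantum read-only memory \cite{babbush}, would miss Theorem~\ref{thm:lower} by a factor $\ell$. One angle can hold $b$ bits, but ordinary phase estimation reads them with $b$ controlled rotations, which saves nothing.

We instead store the table so that each entry can be recovered from many disjoint sets of angles. Activating $\kappa$ of these sets multiplies the phase by $\kappa$, although each gate is applied only once. Disjoint recovery sets are familiar from codes for private information retrieval \cite{fazeli}, and sharing one table among many uses is the idea behind quantum mass production \cite{kretschmer}. Set $b=\lfloor\ell/6\rfloor$ and $r=2^b$.

\begin{lemma}
\label{lem:lookup}
Let $N\le M$ be a power of two. There is an ansatz on $O(\ell)$ qubits with $O(N+\ell M^{5/6})$ gates such that, for every table $T:\{0,\ldots,N-1\}\to\mathbb Z_r$, explicit angles in $(2\pi/r)\mathbb Z$ implement
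\begin{align}
|i\rangle|y\rangle\mapsto|i\rangle|y+T(i)\bmod r\rangle
\label{eq:lookup}
\end{align}
exactly, up to a global phase, and restore all ancillas.
\end{lemma}

\begin{IEEEproof}
Pad the table so that $N\ge r^2$. Write an address as $(\beta,p)$, where $0\le\beta<N/r^2$ and $p$ is a point of the plane $\mathbb F_r^2$. Let $\mathcal A$ consist of the $r^2$ points and the $r^2$ non-vertical lines of this plane. For a point $q$ and a line $\Lambda$, define
\begin{align}
\theta_{\beta,q}=-\frac{2\pi}{r}T(\beta,q),\quad
\theta_{\beta,\Lambda}=\frac{2\pi}{r}\sum_{q\in\Lambda}T(\beta,q).
\label{eq:angles}
\end{align}
The table entries are added as integers. The field is used only to define the lines.

Number the $r$ slopes, and let $\Lambda_\alpha(p)$ be the line through $p$ with slope number $\alpha\in\{0,\ldots,r-1\}$. For $0\le\kappa<r$, let $S(p,\kappa)\subset\mathcal A$ consist of the lines $\Lambda_\alpha(p)$ with $\alpha<\kappa$ and all their points other than $p$. Two such lines meet only at $p$, so no point is counted twice. Therefore,
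\begin{align}
\sum_{w\in S(p,\kappa)}\theta_{\beta,w}
&=\sum_{\alpha<\kappa}\Bigl(\theta_{\beta,\Lambda_\alpha(p)}+\!\!\sum_{q\in\Lambda_\alpha(p)\setminus\{p\}}\!\!\theta_{\beta,q}\Bigr)\nonumber\\
&=\frac{2\pi}{r}\,\kappa\,T(\beta,p).
\label{eq:identity}
\end{align}

On the registers $|\beta,p\rangle|\kappa\rangle$, perform three steps for each $w\in\mathcal A$:
\begin{enumerate}
\item Compute a flag for $w\in S(p,\kappa)$. This is a fixed function of $3b$ bits and takes $O(br^3)$ gates.
\item Run unary iteration over the first register, controlled by the flag. At step $\beta'$, apply $R_z(\theta_{\beta',w})$ to the indicator qubit. This takes $O(N/r^2)$ gates.
\item Uncompute the flag.
\end{enumerate}
Up to a global phase, $R_z(\theta)=\operatorname{diag}(1,\exp(\mathrm i\theta))$. By \eqref{eq:identity}, the circuit multiplies $|\beta,p\rangle|\kappa\rangle$ by $\exp(2\pi\mathrm i\kappa T(\beta,p)/r)$. Conjugating by the Fourier transform on the last register, which takes $O(b^2)$ fixed gates, turns this phase into the addition \eqref{eq:lookup}, as in Draper's adder \cite{draper}. The gate count is
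\begin{align*}
2r^2\cdot O(br^3+N/r^2)=O(N+\ell M^{5/6}),
\end{align*}
and the same ancillas serve every $w$.
\end{IEEEproof}

A word of $O(\ell)$ bits has $O(1)$ digits in base $r$. Hence the same bounds hold for tables of breakpoints or labels.

\subsection{Direct compilation}

We now assemble the ansatz and finish the proof of Theorem~\ref{thm:main}.

\emph{Evaluating the code.} Given a cell $j$, binary search finds $i=\max\{i'<M:t_{i'}\le j\}$. If the first $c$ bits of $i$ form the integer $u$, the next bit is 1 exactly when
\begin{align*}
t_{(2u+1)2^{\ell-c-1}}\le j .
\end{align*}
We load this breakpoint from a table with $2^c$ entries, compare, and unload it. By Lemma~\ref{lem:lookup}, the whole search takes
\begin{align}
\sum_{c=0}^{\ell-1}O(2^c+\ell M^{5/6})=O(M)
\end{align}
gates. One more lookup loads $\lambda_i$, and the circuit for $D$ returns $g(j)$. All of this uses $O(M)$ gates and $O(\ell)$ qubits.

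\emph{Converting values to amplitudes.} We use the inequality test of Sanders et al.\ \cite{sanders}. The register $j$ consists of the $2z'$ leading data qubits followed by $2(\nu-z')$ ancillas. Let $y$ be another register of $\nu$ ancillas. The circuit $W$ acts as follows:
\begin{enumerate}
\item Apply Hadamard gates to $j$ and $y$.
\item Compute $g(j)$, flip a flag if $y\ge2^\nu g(j)$, and undo the computation of $g(j)$.
\item Apply Hadamard gates to $y$ and to the ancilla part of $j$.
\item Apply $R_y(\omega)$ to one further ancilla.
\end{enumerate}
Exactly $2^\nu g(j)$ values of $y$ leave the flag at 0. After step 3, projecting the ancillas onto zero averages over $y$ and over the trailing bits of $j$. Thus the component of $W|0\rangle$ with all ancillas zero is
\begin{align}
\cos(\omega/2)\,2^{-z'}\sum_{i=0}^{4^{z'}-1}(P_{z'}g)_i\,|i\rangle ,
\label{eq:good}
\end{align}
and its norm is $|\cos(\omega/2)|\,\|\hat x\|$.

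For large $M$, Lemma~\ref{lem:error} gives $\|\hat x\|\ge\mu/2$. Fix $a=\lceil2/\mu\rceil$, so that $\sin(\pi/(4a+2))\le\mu/2$, and put
\begin{align}
\omega=2\arccos\frac{\sin(\pi/(4a+2))}{\|\hat x\|}.
\label{eq:omega}
\end{align}
Amplitude amplification now prepares the normalized state \eqref{eq:good} exactly. Hadamard gates on the other $n-2z'$ data qubits then give $|\hat x\rangle$. These qubits are not needed earlier, so they can serve as ancillas. The width is therefore $\max\{n,O(\ell)\}$.

\emph{Counting resources.} The circuit has $n+O(M)$ gates, since $a$ is constant. Every repeated or inverted copy of a rotation is counted as a separate parameter, which gives $O(M)$ angles. Only these angles depend on the image. The angles \eqref{eq:angles} are multiples of $2\pi\delta$, and all of them can be computed in $O(Mr)$ operations. We round $\omega$ to the same grid, which moves the final state by $O(\delta)$ in norm. Modulo $2\pi$, each angle then takes $\nu=O(\ell)$ bits.

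\emph{Bounding the loss.} The number $\sqrt{\mathcal C_x}$ is the norm of the part of the output orthogonal to $|x\rangle$ on the data qubits. For the output $|\hat x\rangle$, it equals $\min_{c\in\mathbb R}\|x-c\hat x\|/\|x\|$. Hence
\begin{align}
\sqrt{\mathcal C_x(\bm\theta)}\le\frac{\sqrt{E_M(x)}}{\mu}+O(\delta).
\end{align}
Choose a power of two $M=\Theta(m)$ for which there are at most $m$ angles. Lemma~\ref{lem:error} gives \eqref{eq:main}, and Theorem~\ref{thm:main} follows.\hfill$\blacksquare$

The point angles in \eqref{eq:angles} determine the tables. A receiver can therefore also recover $\hat x$, including its scale, without running the circuit.

\section{Application to image encryption}
\label{sec:encryption}

Hai et al.\ \cite{fastqic} suggest encrypting the angles instead of the pixels. In Direct QIC, the wiring is public and the angles lie in a finite cyclic group. Adding an independent uniform key element to each angle is a one-time pad, so it gives perfect secrecy at loss $\tau$ with $O(H(\tau))$ key bits.

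Under the assumptions of Theorem~\ref{thm:lower}, Shannon's argument \cite{shannon} shows that this key length is optimal in order for classical ciphertexts. Fix a ciphertext that can occur. By perfect secrecy, every image in the set $X$ can produce it. These images must decrypt to different outputs, so there are at least $|X|$ keys.

\section{Comparison}
\label{sec:comparison}

\begin{table*}[t]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
\textbf{Method} & \textbf{Gates on $\mathcal V_k$} & \textbf{Gates on $\mathcal S_k$, $s=2$} & \textbf{Ancillas} & \textbf{Fixed ansatz} & \textbf{Evaluations}\\ \hline
Fast QIC, fixed block size \cite{fastqic} & $\Theta(k^2)$ & $\Theta(k^2)$ & 0 & yes & $\Omega(k^2)$\\ \hline
Low-pass Fourier \cite{moosa} & $\Omega(\tau^{-2})$ & $\Omega(\tau^{-2})$ & 0 & yes & 0\\ \hline
Haar terms loaded by \cite{liluo} & $O(\tau^{-1}L/\log L)$ & $O(\tau^{-1}L/\log L)$ & $O(L)$ & no & 0\\ \hline
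Haar terms loaded by \cite{liluo} & $O(\tau^{-1})$ & $O(\tau^{-1})$ & $\tau^{-\Theta(1)}$ & no & 0\\ \hline
\textbf{Direct QIC} & $\Theta(\tau^{-1})$ & $\Theta(\tau^{-1/2}/L)$ & $O(L)$ & yes & 0\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{Worst-case cost of loss $\tau$ at high resolution, with $L=\log(1/\tau)$. Additive terms polynomial in $n$ are omitted. Fast QIC is not guaranteed to reach $\tau$.}
\label{tab:comparison}
\end{table*}

We report no experiments. Table~\ref{tab:comparison} compares analytical costs. The rows for earlier methods are our specializations of those methods to the two image classes.

With a fixed block size, Fast QIC stores $\Theta(k^2)$ numbers and evaluates the loss at least once per block. Direct QIC needs no evaluations, and its number of angles does not grow with $k$. By Theorem~\ref{thm:lower}(d), no choice of block size, ansatz, or warm start can beat this number by more than a constant factor.

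The image that equals 1 on the left half and 0 on the right half belongs to both classes. In the high-resolution limit, its Fourier coefficient at $(p,0)$ has modulus $1/(\pi|p|)$ for odd $p$. Keeping the lowest $\sqrt m\times\sqrt m$ frequencies leaves loss $\Omega(m^{-1/2})$, which gives the second row. The same image violates the hypothesis of the matrix product state bound in \cite{jobst}, which requires decay strictly faster than $|p|^{-1}|q|^{-1}$. The JPEG-based loader \cite{boosari} reports constant-factor savings over exact loading.

A stronger competitor loads $N=O(1/\tau)$ Haar terms on $n'=O(\log(1/\tau))$ qubits and inverts the transform. Li and Luo \cite{liluo} prepare such a sparse state with $O(n'+n'N/\log(n'+n_{\rm a}))$ gates using $n_{\rm a}=O(N)$ ancillas. On $\mathcal V_k$, this already gives $O(1/\tau)$ gates, but with polynomially many ancillas and image-dependent wiring. Direct QIC reaches the same count with a fixed ansatz and logarithmically many ancillas. For curved $C^2$ edges, the squared error of $N$ wavelet terms decays only like $1/N$ \cite{candes}, so there our improvement in gate count is more than quadratic.

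These gains are asymptotic. The constants are large, and the exponent in the running time of Algorithm~\ref{alg:direct} grows with $s$ and $K$. We claim no practical gain on the $2\times2$ and $4\times4$ blocks tested in \cite{fastqic}, where exact formulas \cite{mottonen} are already cheap. Our gate counts assume exact rotations and unrestricted connectivity. Classical codes can attain the same order of bits, so the result is not a quantum advantage in file size.

\section{Conclusion}
\label{sec:conclusion}

Direct QIC removes the training loop from quantum image compression and guarantees the loss. One fixed ansatz reaches loss $\tau$ with $O(1/\tau)$ angles on images of bounded variation and $O(\tau^{-1/s}/\log(1/\tau))$ angles on piecewise $C^s$ images. At high resolution, its numbers of angles, gates, and bits are all optimal up to constants. Smaller constants and a near-linear-time encoder for the piecewise smooth class remain open.

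\end{document}
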